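\documentclass{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\bsc}{{\rm bsc}}
\newcommand{\bec}{{\rm bec}}
\newcommand{\Yc}{{\cal Y}}
\newcommand{\EE}{\mathbb{E}}

\title{Extremes of Error Exponents\\ via the Logarithmic Mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Guill\'en i F\`abregas, Land and Martinez: over binary-input memoryless symmetric channels of a given capacity, Gallager's $E_0$ function takes exactly the values between those of the binary symmetric and the binary erasure channel. The key step writes the slope of the boundary curve as an integral of powers of weighted geometric means. It computes no second derivative, never differentiates in $\rho$, and treats all $\rho>-1$ at once.
\end{abstract}

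\section{Introduction}

Channels with the same capacity may differ in how fast the error probability of good codes decays with the code length. For binary-input memoryless symmetric (BIMS) channels, Guill\'en i F\`abregas, Land and Martinez \cite{glm} showed that the standard error exponents are largest for the binary erasure channel (BEC) and smallest for the binary symmetric channel (BSC). A BIMS channel has inputs $x_0,x_1$, a finite output alphabet $\Yc$, and a transition matrix $P_{Y|X}$ that is symmetric in Gallager's sense \cite[p.\ 94]{gallager}: the outputs can be grouped in blocks within which the rows are permutations of one another, and so are the columns. The capacity $C$ of such a channel is achieved by equiprobable inputs \cite[Thm.\ 4.5.2]{gallager}, which we use throughout. We write $\log$ for the base-2 logarithm and $\ln$ for the natural one.

The random-coding \cite[Sect.\ 5.6]{gallager}, sphere-packing \cite{sgb} and strong converse \cite{arimoto} exponents depend on the channel only through $E_0(\rho)\triangleq-\log F(\rho)$, where $\rho>-1$, $\alpha\triangleq\frac{1}{1+\rho}$ and
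\begin{equation}
F(\rho)\triangleq\sum_{y\in\Yc}\left(\frac{P_{Y|X}(y|x_0)^{\alpha}+P_{Y|X}(y|x_1)^{\alpha}}{2}\right)^{1+\rho}.
\label{eq:F}
\end{equation}
The main theorem of \cite{glm} finds all possible pairs $\bigl(C,F(\rho)\bigr)$. Its difficulty lies in showing that $F(\rho)$ for the BSC is concave in the capacity. In \cite{glm} this is done by computing the second derivative in $C$, differentiating one of its factors in $\rho$, differentiating a factor of the result once more, and tracking signs over three intervals of $\rho$. Sakai and Iwata \cite{sakai} follow that method in their extension to larger input alphabets. Alsan \cite{alsan} recovers the bounds from a more general comparison theorem, which rests on two convexity lemmas in two parameters.

In this paper, we keep the reduction to concavity from \cite{glm} and remove the sign analysis. In terms of the tilted crossover probability $\delta$, the slope of the BSC curve turns out to be a negative constant times
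\begin{equation}
S(\delta)\triangleq\int_0^1\rho\,\bigl(\delta^{t}(1-\delta)^{1-t}\bigr)^{-\rho}\,dt,\qquad 0<\delta<1.
\label{eq:S}
\end{equation}
The integrand is a convex non-increasing function of a concave function of $\delta$, so $S$ is convex. Being symmetric about $\frac12$, it is monotone on $(0,\frac12]$, and the concavity follows.

\section{The Region of Pairs $\bigl(C,F(\rho)\bigr)$}

Let $h$ be the binary entropy function in bits and $h^{-1}$ its inverse with values in $[0,\frac12]$. A BSC with crossover probability $\varepsilon$ has capacity $1-h(\varepsilon)$, and for this channel \eqref{eq:F} equals
\begin{equation}
f(\varepsilon)\triangleq 2^{-\rho}\bigl(\varepsilon^{\alpha}+(1-\varepsilon)^{\alpha}\bigr)^{1+\rho}.
\end{equation}
A BEC of capacity $C$ erases with probability $1-C$. At capacity $C\in[0,1]$, the two channels thus give
\begin{align}
F^\bsc(\rho;C)&\triangleq f\bigl(h^{-1}(1-C)\bigr),\\
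F^\bec(\rho;C)&\triangleq 1-C+2^{-\rho}C.
\end{align}
Both functions are continuous in $C$, and both equal $1$ at $C=0$ and $2^{-\rho}$ at $C=1$. For $\rho\neq0$ they are strictly monotone (see Lemma~\ref{lem:concave} below). Their inverses, defined on the closed interval between $1$ and $2^{-\rho}$, are denoted by $C^\bsc(\cdot)$ and $C^\bec(\cdot)$. For $\rho=0$ every channel has $F(0)=1$, and there is no inverse.

The following is \cite[Thm.\ 1]{glm}.

\begin{theorem}
\label{th:main}
Fix $\rho>-1$, and let a BIMS channel have capacity $C$ and $F(\rho)=F$. Then
\begin{enumerate}
\item $F$ is bounded in terms of $C$ by
\begin{equation}
F^\bec(\rho;C)\leq F\leq F^\bsc(\rho;C);
\label{eq:main}
\end{equation}
\item $C$ is bounded in terms of $F$ by
\begin{align}
C^\bsc(F)&\leq C\leq C^\bec(F)\quad\text{if }-1<\rho<0,
\label{eq:neg}\\
C^\bec(F)&\leq C\leq C^\bsc(F)\quad\text{if }\rho>0.
\label{eq:pos}
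\end{align}
\end{enumerate}
Each bound is met with equality by the channel it names.

Moreover, a pair $(C,F)$ with $0\leq C\leq1$ arises from a BIMS channel if and only if it satisfies \eqref{eq:main}. For $\rho\neq0$, this condition is equivalent to \eqref{eq:neg} or \eqref{eq:pos}, according to the sign of $\rho$.
\end{theorem}

\subsection{Proof of Theorem \ref{th:main}}

The plan is to write $(C,F)$ as an average of points on the BSC curve. Discard the outputs of probability zero, and let $\varepsilon_y\triangleq P_{X|Y}(x_1|y)$ and $C_y\triangleq1-h(\varepsilon_y)$. By Bayes' rule, the two transition probabilities to $y$ are $2P_Y(y)(1-\varepsilon_y)$ and $2P_Y(y)\varepsilon_y$, so the term of \eqref{eq:F} indexed by $y$ is $P_Y(y)f(\varepsilon_y)$. Since $f$ and $h$ are symmetric about $\frac12$, we have $f(\varepsilon_y)=F^\bsc(\rho;C_y)$. Together with $C=1-H(X|Y)$, this gives
\begin{equation}
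C=\EE[C_Y],\qquad F=\EE\bigl[F^\bsc(\rho;C_Y)\bigr].
\label{eq:average}
\end{equation}

The shape of the curve is established in the Appendix.

\begin{lemma}
\label{lem:concave}
For every $\rho>-1$, the map $C\mapsto F^\bsc(\rho;C)$ is concave on $[0,1]$. It is strictly increasing if $\rho<0$ and strictly decreasing if $\rho>0$.
\end{lemma}

A concave curve lies above the chord through its endpoints, which here is the affine function $F^\bec(\rho;\cdot)$. This fact and Jensen's inequality yield
\begin{align}
F^\bec(\rho;C)&=\EE\bigl[F^\bec(\rho;C_Y)\bigr]\notag\\
&\leq\EE\bigl[F^\bsc(\rho;C_Y)\bigr]\leq F^\bsc(\rho;C),
\end{align}
which is \eqref{eq:main}.

Let $\rho\neq0$. Any $F$ satisfying \eqref{eq:main} lies between $1$ and $2^{-\rho}$, so we may apply $C^\bec$ to the left inequality and $C^\bsc$ to the right one. These maps are strictly increasing for $\rho<0$ and strictly decreasing for $\rho>0$. Hence \eqref{eq:main} is equivalent to \eqref{eq:neg} in the first case and to \eqref{eq:pos} in the second. The BEC and the BSC meet their respective bounds by definition.

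It remains to realize a given pair $(C,F)$ satisfying \eqref{eq:main}. Choose $\lambda\in[0,1]$ such that
\begin{equation}
F=\lambda F^\bsc(\rho;C)+(1-\lambda)F^\bec(\rho;C).
\end{equation}
Let $W^\bsc$ and $W^\bec$ be the transition matrices of the BSC and the BEC of capacity $C$, and place them side by side as
\begin{equation}
\bigl[\;\lambda W^\bsc\;\big|\;(1-\lambda)W^\bec\;\bigr].
\end{equation}
This is a BIMS channel, whose blocks are the scaled blocks of its two parts. Scaling a column scales $P_Y(y)$ and leaves $C_y$ unchanged. By \eqref{eq:average}, the channel therefore has capacity $\lambda C+(1-\lambda)C=C$ and $F(\rho)=F$. \hfill$\blacksquare$

\subsection{Applications}

We briefly recover some consequences drawn in \cite{glm}, and then identify the sources of the ingredients used here.

\paragraph*{Error exponents}
By \eqref{eq:main}, for every rate $R$ and every $\rho>-1$, the quantity $E_0(\rho)-\rho R$ is at least its value for the BSC and at most its value for the BEC of the same capacity. Taking the supremum over $0\leq\rho\leq1$, over $\rho>0$, or over $-1<\rho\leq0$ gives the same ordering for the random-coding, sphere-packing and strong converse exponents, respectively.

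\paragraph*{Cutoff rate and Bhattacharyya parameter}
These are $-\log F(1)$ and $2F(1)-1$. The case $\rho=1$ of Theorem~\ref{th:main} gives their exact ranges at each capacity.

\paragraph*{Dependence-testing exponent}
For this exponent, \cite{glm} needs a second concavity statement, whose proof is omitted there. The role of $F(\rho)$ is played by $\EE\bigl[(2P_{X|Y}(X|Y))^{-\rho}\bigr]$, which for $0\leq\rho<1$ equals $\EE[f_1(\varepsilon_Y)]$ with
\begin{equation}
f_1(\varepsilon)\triangleq2^{-\rho}\bigl(\varepsilon^{1-\rho}+(1-\varepsilon)^{1-\rho}\bigr).
\end{equation}
By \eqref{eq:logmean} below, the corresponding BSC curve has slope
\begin{equation}
-\frac{f_1'(\varepsilon)}{h'(\varepsilon)}=-2^{-\rho}(1-\rho)(\ln2)\,S(\varepsilon).
\end{equation}
The monotonicity of $S$ thus makes this curve concave as well, and the BEC and the BSC are again extremal. The bounds extend to $\rho=1$ by continuity.

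\paragraph*{Other binary-input channels}
In deriving \eqref{eq:average}, channel symmetry served only to identify $C$ with $1-H(X|Y)$. The bounds therefore hold for every binary-input channel if $C$ is read as the mutual information under equiprobable inputs. For continuous outputs, as with Gaussian noise, it suffices to use densities and replace the sum in \eqref{eq:F} by an integral.

\paragraph*{Connection with earlier work}
Lemma~\ref{lem:concave}, with non-strict monotonicity, and its use through the chord and Jensen's inequality are due to \cite{glm}. Strict versions appear in the work of Sakai and Iwata \cite{sakai,sakai2}. The case $\rho=1$, which concerns the Bhattacharyya parameter, is also treated in \cite{jayram,kesal}. Averaging over the posterior as in \eqref{eq:average} replaces the subchannel decomposition of \cite{glm}. This representation is used by Alsan \cite{alsan}, who credits it to unpublished work of Ar\i kan and Telatar. Filling the region by mixing is the usual convex-hull argument, as in \cite[Thm.\ 3]{sakai}, and the tilted probability $\delta$ is the one in Gallager's treatment of the BSC \cite[p.\ 146]{gallager}.

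Eq.\ \eqref{eq:logmean} is the classical integral formula for the logarithmic mean (see, e.g., \cite{neuman}), applied to $\delta^{-\rho}$ and $(1-\delta)^{-\rho}$. Deducing monotonicity from symmetry and convexity is a standard device of majorization theory. In that language, the monotonicity of $S$ is the Schur-concavity of a Stolarsky mean, a property classified by Chu and Zhang \cite{chu}; the Appendix proves it directly and does not use their result. The contribution of the present paper is to recognize the slope of the BSC curve as the integral \eqref{eq:S}, from which Lemma~\ref{lem:concave} can be read off.

\appendix[Proof of Lemma \ref{lem:concave}]

Write $C=1-h(\varepsilon)$ with $0<\varepsilon<\frac12$, and set
\begin{equation}
\delta\triangleq\frac{\varepsilon^\alpha}{\varepsilon^\alpha+(1-\varepsilon)^\alpha}\in\bigl(0,\tfrac12\bigr).
\end{equation}
As $C$ increases, $\varepsilon$ decreases, and so does $\delta$ because $\alpha>0$. Using $\alpha-1=-\alpha\rho$, we find
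\begin{align}
f'(\varepsilon)&=2^{-\rho}\bigl(\varepsilon^\alpha+(1-\varepsilon)^\alpha\bigr)^{\rho}\bigl(\varepsilon^{-\alpha\rho}-(1-\varepsilon)^{-\alpha\rho}\bigr)\notag\\
&=2^{-\rho}\bigl(\delta^{-\rho}-(1-\delta)^{-\rho}\bigr),\\
h'(\varepsilon)&=\log\frac{1-\varepsilon}{\varepsilon}=\frac{1+\rho}{\ln2}\,\ln\frac{1-\delta}{\delta}.
\end{align}
The integrand in \eqref{eq:S} is an exponential in $t$, and integrates to
\begin{equation}
S(\delta)=\frac{\delta^{-\rho}-(1-\delta)^{-\rho}}{\ln\frac{1-\delta}{\delta}},\qquad\delta\neq\tfrac12.
\label{eq:logmean}
\end{equation}
Consequently,
\begin{equation}
\frac{\partial F^\bsc(\rho;C)}{\partial C}=-\frac{f'(\varepsilon)}{h'(\varepsilon)}=-\frac{2^{-\rho}\ln2}{1+\rho}\,S(\delta).
\label{eq:slope}
\end{equation}
By \eqref{eq:S}, $S$ has the sign of $\rho$, which proves the monotonicity claims.

The function $x\mapsto\rho x^{-\rho}$ is non-increasing and convex on $x>0$, since its derivative $-\rho^2/x^{1+\rho}$ is non-positive and, as $\rho>-1$, non-decreasing. The weighted geometric mean $\delta^t(1-\delta)^{1-t}$ is concave in $\delta$.\footnote{Call it $G(\delta)$. For any $\delta_0\in(0,1)$, the arithmetic-geometric mean inequality gives $\frac{G(\delta)}{G(\delta_0)}\leq t\frac{\delta}{\delta_0}+(1-t)\frac{1-\delta}{1-\delta_0}$, an affine bound that is tight at $\delta_0$.} Their composition, the integrand in \eqref{eq:S}, is therefore convex in $\delta\in(0,1)$, and so is $S$. Since also $S(1-\delta)=S(\delta)$, convexity gives $S\leq S(\delta)$ on $[\delta,1-\delta]$, so $S$ is non-increasing on $(0,\frac12]$.

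Thus $S(\delta)$ is non-decreasing in $C$, and the slope \eqref{eq:slope} is non-increasing. This proves concavity on $(0,1)$, and on $[0,1]$ by continuity. \hfill$\blacksquare$

\end{document}
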